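\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{qtn}{Problem}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\ut}{\mathfrak u}
\newcommand{\N}{\mathcal N}
\newcommand{\bbk}{\Bbbk}
\newcommand{\bx}{\mathbf x}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On commuting triples in orthogonal and symplectic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 17B45, 15A27, 13D02}
\keywords{Commuting variety, self-dual module, Koszul homology, modality}

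\begin{abstract}
Let $\g$ be $\mathfrak{so}_n$ or $\mathfrak{sp}_n$ over an algebraically closed field of characteristic
different from $2$. We prove that the variety of commuting triples in $\g$ has dimension
$\frac{8}{15}n^2+O(n)$. The upper bound is obtained by regarding a triple as a self-dual
$\bbk[x,y,z]$-module and comparing a largest family of such modules with the families obtained by adding
or removing a small isotropic submodule. As applications, we find the leading term of the number of
parameters for commuting pairs in $\g$ up to conjugacy, and of the Krull dimension of the cohomology
ring of the third Frobenius kernel.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}
\noindent
Let $V$ be an $n$-dimensional vector space with a non-degenerate symmetric or alternating form, $G$ its
isometry group, and $\g=\operatorname{Lie}(G)$. Write $C_r(\g)$ for the variety of commuting $r$-tuples
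in $\g$, and $C_r(\N)$ for the subvariety of tuples lying in the nilpotent cone $\N$. In characteristic
zero, the variety of commuting pairs in a reductive Lie algebra is irreducible~\cite{mt,ger,rich}, and
$\dim C_2(\g)=\dim\g+\rk\g$. For $r\ge3$, even finding the dimension is a problem.

For large $r$, one expects the answer to come from abelian nilpotent subalgebras of maximal dimension.
Levy, Ngo, and \v Sivic~\cite{lns} prove this for $\mathfrak{gl}_n$ with $n\ge4$ and $r\ge7$, announce
a similar result for the symplectic algebra, and state a general conjecture. See also~\cite{ngo}, and
\cite{pat} for symmetric pairs. Triples lie outside this range. In our $\g$, the conjugates of the
nilradical attached to a maximal isotropic subspace give at most $n^2/2+O(n)$ parameters when $r=3$,
and so do the Cartan subalgebras. In $\mathfrak{gl}_n$, Guralnick~\cite{gur} and
Holbrook--Omladi\v c~\cite{ho} found larger families of triples, and used them to prove reducibility.
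We show that a family of this kind gives the true leading term for $\g$.

\begin{mainthm}
If\/ $\g=\mathfrak{so}_n$ or $\mathfrak{sp}_n$, then both $C_3(\g)$ and $C_3(\N)$ have dimension
\[
  \tfrac{8}{15}\,n^2+O(n)=\tfrac{16}{15}\dim\g+O(n).
\]
The implied constant does not depend on the ground field.
\end{mainthm}

The lower bound is a short adaptation of the dimension count in~\cite{gur,ho}
(Proposition~\ref{prop:lower}). The upper bound is the main point, and it requires no description of the
irreducible components. A point of $C_3(\N)$ is a self-dual module over $\bbk[x,y,z]$;
cf.~\cite{js} for the module viewpoint on commuting matrices. If the bound fails, then for a suitable
$n$ the function $m\mapsto\dim C_3(\N)-\dim G$ lies, near $m=n$, below a steep line through its value
at $n$, up to a bounded error. We take a generic module of a largest component and add or remove small
isotropic submodules. Comparing families through small extensions is a familiar device, see
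e.g.~\cite{el}. Here it yields numerical conditions on the module, and also shows that many first-order
deformations preserve ranks. We call such a module \emph{critical} (Section~\ref{sect:crit}). The rest
is linear algebra on its Koszul complex, carried out in Sections~\ref{sect:socle} and~\ref{sect:est}.
Applications are given in Section~\ref{sect:appl}.

\smallskip\noindent
{\sl Main notation.}
The field $\bbk$ is algebraically closed and $\operatorname{char}\bbk\ne2$. Set $R=\bbk[x,y,z]$ and
$\m=(x,y,z)$. Apart from free modules and their submodules, all $R$-modules are finite-dimensional and
killed by a power of $\m$. We write $\hom(\,,)$ for $\dim\Hom_R(\,,)$.

A quantity is \emph{bounded} if it is at most an absolute constant. For numbers, $\alpha\lesssim\alpha'$
means that $\alpha-\alpha'$ is bounded above. For subspaces, $U\lesssim U'$ means that
$\dim U/(U\cap U')$ is bounded. In both cases, $\approx$ means $\lesssim$ and $\gtrsim$.
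``Almost all elements'' of a vector space means all elements of a subspace of bounded codimension.

\section{Preliminaries on self-dual modules and Koszul homology}
\label{sect:prelim}

\subsection{Self-dual modules}
A point of $C_3(\N)$ turns $V$ into an $R$-module $M$ on which $x,y,z$ are skew-adjoint. We call such an
$M$ \emph{self-dual}. If $P\subset M$ is a submodule, then so is $P^\perp$. Set
\[
  M_i=\m^iM,\qquad S_i=\{v\in M\mid \m^iv=0\}=M_i^\perp ,
\]
\[
  s=\dim S_1=\dim M/M_1,\qquad d=\dim S_2/S_1=\dim M_1/M_2 .
\]
Fix a presentation $0\to K\to F\to M\to0$ with $F=R^s$, so that $K\subset\m F$. Put
$\beta=\dim K/\m K$. The preimage in $F$ of a submodule $P$ is denoted by $\tilde P$.

For a subspace $A\subset\bbk^3$, let $L_A$ be the space of linear forms vanishing on $A$, and set
\[
  S(A)=\{v\in M\mid L_Av=0\},\qquad q_A=\dim\,(S(A)\cap S_2)/S_1 .
\]
If $A=\bbk a$ is a line, we write $S(a)$ and $q_a$. Note that $q_a\le s$. We make linear changes of the
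coordinates $x,y,z$ freely.

\begin{lm}\label{lm:growth}
{\sf (i)} Suppose that a subspace $Q$ lies in $\ell M_i$ for every general linear form $\ell$. Then, for
general $\ell$,
\[
  (i+3)\dim\ell M_i\ge(i+1)\dim M_{i+1}+2\dim Q .
\]
{\sf (ii)} If $S_1\subset M_{30}$, then $\dim M\ge8s$.
\end{lm}
\begin{proof}
(i) Take general linear forms $\ell_1,\dots,\ell_{i+3}$. The products $\pi$ of $i+1$ distinct ones form
a basis for the forms of degree $i+1$, as one sees by evaluating them at the pairwise intersections of
the lines $\ell_k=0$ in $\mathbb P^2$. Hence a basis of $Q$ extends to a basis of $M_{i+1}$ by vectors
from the spaces $\pi M$. Each added vector lies in at least $i+1$ of the spaces $\ell_kM_i$, and $Q$ lies
in all of them. Now sum over $k$.

(ii) For $i\le30$, the form $\ell$ kills $S_1\subset M_i$. Thus (i) gives
$\dim M_i\ge s+\frac{i+1}{i+3}\dim M_{i+1}$. Dividing by $(i+1)(i+2)$ and summing over $14\le i\le30$,
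we get $\dim M_{14}\ge15\cdot16\cdot(\frac1{15}-\frac1{32})s\ge8s$.
\end{proof}

\subsection{Koszul homology}
Put $\bx=(x,y,z)$. Using the cross and dot products, define
\begin{align*}
  H^1&=\{\xi\in M^3\mid \bx\times\xi=0\}\big/\{(xv,yv,zv)\mid v\in M\},\\
  H^2&=\{\eta\in M^3\mid \bx\cdot\eta=0\}\big/\{\bx\times\xi\mid \xi\in M^3\},\\
  T&=\{(v,w)\in M^2\mid yv+zw=0\}\big/\{(zu,-yu)\mid u\in M\}.
\end{align*}
For a submodule $P$, let $H^1[P]$, $H^2[P]$, $T[P]$ be the subspaces of classes having a representative
with entries in $P$. Lifting representatives to $F$ gives the usual isomorphisms
\[
  H^2\simeq K/\m K,\qquad T\simeq\bigl(K\cap(y,z)F\bigr)/(y,z)K .
\]
Here $H^2[P]=(K\cap\m\tilde P)/\m K$. In particular, $H^2[M_i]$ is the image of $K\cap\m^{i+1}F$.
Directly from the definitions,
\begin{equation}\label{eq:dims}
  \dim H^2[M_1]=\beta-3s+d,\qquad \dim H^1[S_1]=3s-d .
\end{equation}
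The expressions $\sum_k(\xi_k,\eta_k)$ and $(v,w')-(w,v')$ define perfect pairings
$H^1\times H^2\to\bbk$ and $T\times T\to\bbk$. Since $P^\perp$ is dual to $M/P$, the long exact sequences
of Koszul homology give
\begin{equation}\label{eq:dual}
  H^1[P]^\perp=H^2[P^\perp],\qquad T[P]^\perp=T[P^\perp].
\end{equation}

Let $a$ span the $x$-axis. As $M/(y,z)M$ is dual to $S(a)$, we have $\dim T=2\dim S(a)$. The image of $K$
in $F/(y,z)F$ is a free $\bbk[x]$-module of rank $s$. Hence
\begin{equation}\label{eq:split}
  K/(y,z)K\simeq T\oplus\bbk[x]^s .
\end{equation}
Thus $T/xT$ has dimension $\beta-s$ and embeds into $H^2$, with $T[P]$ mapping into $H^2[P]$.

Given a class in $H^1$, lift a representative to $\tilde\xi\in F^3$ and put
$\kappa=\bx\times\tilde\xi$. Since the Koszul complex of $F$ is exact, the triples $\kappa$ obtained in
this way are precisely the solutions of
\begin{equation}\label{eq:syz}
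  x\kappa_1+y\kappa_2+z\kappa_3=0,\qquad \kappa_1,\kappa_2,\kappa_3\in K .
\end{equation}
For $a\in\bbk^3$, define $\rho_a\colon H^1\to H^2$ by $\rho_a(\xi)=a\cdot\kappa \bmod \m K$. It takes
$H^1[P]$ into $H^2[P]$, and it is equal to its own transpose up to sign. Set
\[
  \mathcal R_A=\sum_{a\in A}\rho_a(H^1),\qquad r_A=\dim\mathcal R_A .
\]
We write $r_a$ if $A=\bbk a$, and simply $\mathcal R$, $r$ if $A=\bbk^3$.

\begin{lm}\label{lm:pencil}
For general $a$, we have $r\le2r_a$.
\end{lm}
\begin{proof}
We use an argument of Flanders~\cite{fl}. Let $a,a',a''$ be a basis of $\bbk^3$ such that $t=r_a$ is
maximal. In suitable bases,
$\rho_a=\left(\begin{smallmatrix}I_t&0\\0&0\end{smallmatrix}\right)$ and
$\rho_{a'}=\left(\begin{smallmatrix}A'&B'\\C'&D'\end{smallmatrix}\right)$.
Since $\rk(\rho_a+\lambda\rho_{a'})\le t$, the Schur complement
$\lambda D'-\lambda^2C'(I_t+\lambda A')^{-1}B'$ vanishes. Hence $D'=0$ and $C'B'=0$, so that
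$\rk B'+\rk C'\le t$. The same holds for $a''$. Now $r\le t+\rk C'+\rk C''$. By duality, $r$ is also the
codimension of the common kernel of the three maps, which is at most $t+\rk B'+\rk B''$. Adding the two
bounds gives $2r\le4t$.
\end{proof}

\subsection{Test modules}
For a module $E$, put
\[
  \varphi(E)=\hom(K,E)-s\dim E-\hom(E,M).
\]
Let $Z^1(M,E)\subset\Hom_\bbk(M,E)^3$ be the space of cocycles, i.e., of the off-diagonal blocks that
make $E\oplus M$ an extension of $M$ by $E$. Both $\hom(K,E)-s\dim E$ and
$\dim Z^1(M,E)-\dim M\dim E$ are equal to $\dim\Ext^1(M,E)-\hom(M,E)$. Therefore
\begin{equation}\label{eq:phi}
  \varphi(E)=\dim Z^1(M,E)-\dim M\dim E-\hom(E,M).
\end{equation}
Clearly, $\varphi(\bbk)=\beta-2s$. We need two more kinds of modules:
\[
  E_A=R/(L_AR+\m^2),\qquad E_i=R/(x^i,y,z).
\]
For $f\in\Hom_R(K,E_A)$, let $\bar f\in(K/\m K)^*$ be its reduction modulo $\m E_A$.

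\begin{lm}\label{lm:test}
{\sf (i)} The functionals $\bar f$ form the annihilator of $\mathcal R_A$. If $e=\dim A$, then
\[
  \varphi(E_A)=(e+1)\varphi(\bbk)+es-q_A-r_A .
\]
{\sf (ii)} If $a$ spans the $x$-axis, then $\varphi(E_i)=\dim T/x^iT-\dim\ker\bigl(x^i|_{S(a)}\bigr)$.
\end{lm}
\begin{proof}
(i) A functional $\lambda\in(K/\m K)^*$ lifts to $E_A$ if and only if the rule
\[
  x\kappa_1+y\kappa_2+z\kappa_3\mapsto\lambda(\kappa_1)x+\lambda(\kappa_2)y+\lambda(\kappa_3)z
\]
gives a well-defined map $\m K\to\m E_A$. This means that the linear form on the right vanishes on $A$
for each solution of~\eqref{eq:syz}, i.e., that $\lambda(\mathcal R_A)=0$. It follows that
$\hom(K,E_A)=e\beta+\beta-r_A$. Also, $\hom(E_A,M)=s+q_A$.

(ii) This follows from~\eqref{eq:split}.
\end{proof}

\section{Large families of triples and critical modules}
\label{sect:crit}

\noindent
Write $X_n$ for the variety $C_3(\N)$, and put $D_n=\dim X_n-\dim G$. Every component of $C_3(\g)$ is a
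cone, and $X_n$ is cut out in $C_3(\g)$ by the coefficients of three characteristic polynomials. Hence
\begin{equation}\label{eq:nilp}
  \dim X_n\le\dim C_3(\g)\le\dim X_n+3n .
\end{equation}
So the Main Theorem says that $D_n=n^2/30+O(n)$.

If $E\subset V$ is isotropic, write $V=E\oplus V'\oplus E^*$ with $V'\simeq E^\perp/E$. An element of $\g$
preserving $E$ is given by four independent blocks. These are an element of $\mathfrak{gl}(E)$, a
skew-adjoint operator on $V'$, a linear map $V'\to E$, and a map $E^*\to E$ that is alternating for
$\mathfrak{so}_n$ and symmetric for $\mathfrak{sp}_n$.

\begin{prop}\label{prop:lower}
If $h$ is even and $3h\le n$, then the triples in $X_n$ with $M_3=0$ form a variety of dimension at least
$4h(n-2h)+\binom h2$. In particular, $D_n\ge n^2/30-O(n)$.
\end{prop}
\begin{proof}
Let $\dim E=h$ and let $\ut=\Hom_\bbk(V',E)\oplus\ut_2$ be the nilradical of the stabiliser of $E$ in
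$\g$, where $\ut_2$ is the last block. As $[\ut,\ut]\subset\ut_2$, the commuting triples in $\ut$ are
defined by $3\dim\ut_2$ equations. So all components of their variety have dimension at least $3h(n-2h)$.
The open subset on which $x^2V=E$ is non-empty: take $y=z=0$, and let $x$ map $E^*$ onto a non-degenerate
$h$-dimensional subspace of $V'$. Such a triple determines $E$, and varying $E$ adds
$\dim\ut\ge h(n-2h)+\binom h2$ parameters. For the last assertion, take $h=2\lfloor2n/15\rfloor$.
\end{proof}

A matrix over $R$ is said to be \emph{small} if it has at most $500$ rows and columns and its entries have
degree at most $30$.

\begin{df}
Let $\delta$ be a real number. A self-dual module $M$ is \emph{$\delta$-critical} if the following holds
for all modules $E$ with $\dim E\le15$.
\begin{itemize}
\item[\sf (C1)] $\varphi(E)\lesssim\delta\dim E$.
\item[\sf (C2)] If $E$ is an isotropic submodule of $M$, then $\varphi(E)\approx\delta\dim E$.
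\item[\sf (C3)] If $E$ is an isotropic submodule of $M$ and $\Phi$ is a small $\mu\times\nu$ matrix, then
almost all $f\in\Hom_R(K,E)$ satisfy
\[
  f(\Phi w)\in\Phi M^\nu\quad\text{for every } w\in F^\nu \text{ with } \Phi w\in K^\mu .
\]
\end{itemize}
The implied constants are the absolute ones that arise in the proof of Proposition~\ref{prop:crit}.
\end{df}

Taking for $\Phi$ the row of all monomials of degree $i\le30$, we obtain from (C3) that
\begin{equation}\label{eq:filt}
  f(K\cap\m^iF)\subset E\cap M_i\quad\text{for almost all } f\in\Hom_R(K,E).
\end{equation}

\begin{prop}\label{prop:crit}
Let $C>0$ and suppose that $D_m>m^2/30+Cm$ for some $m$. Then there exist $n\ge2$,
$\delta\ge2n/15+2C$, and a $\delta$-critical module of dimension $n$. The constants in
{\rm (C1)--(C3)} do not depend on $C$.
\end{prop}
\begin{proof}
{\sl Choice of $n$ and $\delta$.}
Put $\psi(t)=t^2/30+Ct+\varepsilon t^3$, where $\varepsilon>0$ is so small that $D_m>\psi(m)$. Since
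$D_t\le2t^2$, the difference $D_t-\psi(t)$ attains its maximum on the integers $t\ge0$ with
$t\equiv m\pmod2$, say at $t=n$. This maximum is positive. Hence $n\ge2$ and $\varepsilon n\le2$, so that
$\psi''(n)$ and $\psi'''$ are bounded. With $\delta=2\psi'(n)\ge2n/15+2C$, we get
\begin{equation}\label{eq:slope}
  D_{n\pm2l}\lesssim D_n\pm\delta l\qquad(0\le l\le15,\ \ n\pm2l\ge0).
\end{equation}

{\sl Choice of $M$.}
Dimensions do not change under field extension, so we may assume that $\bbk$ has infinite transcendence
degree over its prime field. Choose $M\in X_n$ whose coordinates generate a field of transcendence degree
$\dim X_n$. Let $E$, of dimension $l\le15$, and $\Phi$ be given. The structure constants of $E$ and the
coefficients of $\Phi$ lie in an algebraically closed subfield $\bbk_1$ of bounded transcendence degree.
The smallest $\bbk_1$-closed subset of $X_n$ containing $M$ is irreducible of dimension
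$\approx\dim X_n$, and $M$ is a generic point of it over $\bbk_1$. It therefore has an open subset
$\mathcal Z\ni M$ on which $\hom(E,\cdot)$, $\dim Z^1(\cdot,E)$, and the rank of $\Phi$ are constant.

{\sl Proof of\/} (C1).
Let $G^+$ be the isometry group of $E\oplus V\oplus E^*$. Let $Y^+\subset X_{n+2l}$ consist of the
triples that preserve $E$, induce the given structure on it, and induce a point of $\mathcal Z$ on $V$.
Over each point of $\mathcal Z$, such a triple is given by a cocycle and a bounded number of further
entries. These satisfy a bounded number of equations, which have the zero solution. Hence
$\dim Y^+\gtrsim\dim X_n+\dim Z^1(M,E)$.

Consider the action map $G^+\times Y^+\to X_{n+2l}$. If $\gamma\in G^+$ occurs in the fibre over $M^+$,
then $\gamma|_E\in\Hom_R(E,M^+)$, and $\hom(E,M^+)\lesssim\hom(E,M)$. This restriction determines $\gamma$
up to the pointwise stabiliser of $E$, whose dimension is $\approx\dim G+ln$. Thus
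\[
  \dim X_{n+2l}\gtrsim\dim G^++\dim Y^+-\hom(E,M)-\dim G-ln .
\]
By~\eqref{eq:phi}, this gives $D_{n+2l}\gtrsim D_n+\varphi(E)$. Now apply~\eqref{eq:slope}.

{\sl Proof of\/} (C2).
Let $E\subset M$ be isotropic and $M'=E^\perp/E$. The spaces $\Hom_R(E,\cdot)$ form a vector bundle over
$\mathcal Z$, and its total space maps to the $ln$-dimensional space $\Hom_\bbk(E,V)$. The fibre over the
inclusion is the set $Y'$ of triples in $\mathcal Z$ that agree with $M$ on $E$. Every component of $Y'$
therefore has dimension $\gtrsim\dim X_n+\hom(E,M)-ln$. Passing to $E^\perp/E$ gives a morphism
$Y'\to X_{n-2l}$. Let $Y$ be its reduced fibre through $M$. By~\eqref{eq:slope},
$\dim X_n-\dim X_{n-2l}\gtrsim2ln+\delta l$. Hence
\[
  \dim_MY\gtrsim ln+\delta l+\hom(E,M).
\]
A point of $Y$ is given by an element of $Z^1(M',E)$ and a bounded number of further entries. So the
tangent space of $Y$ at $M$ projects onto a subspace $\Theta\subset Z^1(M',E)$ with
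$\dim\Theta\gtrsim\dim_MY$.

Almost all $\theta\in Z^1(M,E)$ vanish on $E$. Restriction to $E^\perp$ maps the space of such cocycles to
$Z^1(M',E)$, and the kernel and cokernel have bounded dimension because $\dim M/E^\perp=l$. Therefore,
by~\eqref{eq:phi} and (C1),
\[
  \dim\Theta\le\dim Z^1(M',E)\approx ln+\varphi(E)+\hom(E,M)\lesssim ln+\delta l+\hom(E,M).
\]
Comparing the two estimates proves (C2). It also shows that $\Theta$ has bounded codimension in
$Z^1(M',E)$.

{\sl Proof of\/} (C3).
We have just seen that almost every $\theta\in Z^1(M,E)$ agrees on $E^\perp$ with a tangent vector $\tau$
to $Y$ at $M$. Let $\dot\Phi_\theta,\dot\Phi_\tau\colon M^\nu\to M^\mu$ be the derivatives of $\Phi$ in
these directions. As the rank of $\Phi$ is constant on $Y$, the map $\dot\Phi_\tau$ takes
$\ker(\Phi|_{M^\nu})$ into $\Phi M^\nu$. Since $E^\perp$ is a submodule, $\dot\Phi_\theta=\dot\Phi_\tau$
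on $(E^\perp)^\nu$.

Suppose that $f\in\Hom_R(K,E)$ has the same class in $\Ext^1(M,E)$ as $\theta$. Then $f$ is the
restriction to $K$ of a lift of $F\to M$ to the extension defined by $\theta$. If $\Phi w\in K^\mu$ and
$\bar w\in M^\nu$ is the image of $w$, it follows that $f(\Phi w)\in\dot\Phi_\theta\bar w+\Phi E^\nu$.
This proves the required inclusion for almost all $f$ and all $w$ with $\bar w\in(E^\perp)^\nu$. Such $w$
form a subspace of bounded codimension among the solutions of $\Phi w\in K^\mu$. On a complement, we
require $f(\Phi w)=0$, which is a bounded number of conditions on $f$.
\end{proof}

\begin{thm}\label{thm:crit}
If $M$ is a $\delta$-critical module of dimension $n\ge2$, then $2n\gtrsim15\delta$.
\end{thm}

The proof occupies the next two sections.

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{thm:crit}, the conclusion of Proposition~\ref{prop:crit} is impossible once $C$ exceeds an
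absolute constant. Hence $D_n\le n^2/30+O(n)$. It remains to use Proposition~\ref{prop:lower}
and~\eqref{eq:nilp}.
\end{proof}

\section{The socle and the relations of a critical module}
\label{sect:socle}

\noindent
From now on, $M$ is as in Theorem~\ref{thm:crit}. Whenever an assumption leads to $2n\gtrsim15\delta$
(for instance, to $\delta\lesssim0$), we may and do assume the opposite.

Suppose that $u\in S_1\setminus M_1$ is isotropic. Then~\eqref{eq:filt}, with $E=\bbk u$ and $i=1$, gives
$\beta\approx0$, and (C2) gives $\delta\approx\beta-2s\lesssim0$. If there is no such $u$ but
$S_1\not\subset M_1$, then the non-degenerate space $S_1/(S_1\cap M_1)$ is a line. In that case, $M$ is the
orthogonal sum of $\bbk$ and a submodule, and the latter satisfies (C1)--(C3) with slightly larger
constants. Replacing $M$ with it, we may assume that $M\ne0$ and $S_1\subset M_1$.

Now every vector in $S_1$ is isotropic. Hence (C2) and~\eqref{eq:dims} give
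\begin{equation}\label{eq:beta}
  \varphi(\bbk)\approx\delta,\qquad \beta\approx2s+\delta,\qquad \dim H^2[M_1]\approx\delta+d-s .
\end{equation}
By Lemma~\ref{lm:test}(i), conditions (C1) and (C2) for $E_A$ become
\begin{equation}\label{eq:A}
  s\dim A-q_A\lesssim r_A,\quad\text{with $\approx$ if $M$ contains an isotropic copy of $E_A$.}
\end{equation}

\begin{lm}\label{lm:alt}
Fix a non-zero $a\in\bbk^3$. We may assume that one of the following holds:
\begin{itemize}
\item[\sf (I)] $s+q_a\gtrsim2\delta$ and $r_a\approx s-q_a$;
\item[\sf (II)] $S(a)\approx S_1$ and $s\gtrsim\delta$.
\end{itemize}
In both cases, $s\gtrsim\delta$.
\end{lm}
\begin{proof}
Let $a$ span the $x$-axis. Let $J\le15$ be maximal such that $S(a)$ contains an isotropic copy of $E_J$.
Then $J\ge1$. By (C2) and Lemma~\ref{lm:test}(ii),
\[
  J\delta\lesssim2\dim S(a)-\dim\ker\bigl(x^J|_{S(a)}\bigr).
\]
If $J=15$, then $15\delta\lesssim2n$. Let $J<15$. The Jordan blocks of $x$ on $S(a)$ have size less than
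$30$, because the submodule $x^{15}E_{30}$ of any copy of $E_{30}$ is isotropic. If there are $c$ blocks of
size greater than $J$, then $E_{J+1}\otimes\bbk^c\subset S(a)$. For $u\in\bbk^c$, the isotropy of
$E_{J+1}\otimes u$ amounts to at most $15^2$ homogeneous equations in $u$. These have no non-zero solution,
so $c\le15^2$. Thus $\ker x^J$ has bounded codimension in $S(a)$, and
\[
  J\delta\lesssim\dim S(a)\lesssim s+(J-1)q_a .
\]
For $J=1$, this is (II). For $J\ge2$, the right-hand side is at most $\frac J2(s+q_a)$, and (I) follows
from this and~\eqref{eq:A}.
\end{proof}

Let $j\ge1$ be the largest integer with $S_1\subset M_j$, or equivalently $S_j\subset M_1$. Since
$s\gtrsim\delta$, Lemma~\ref{lm:growth}(ii) allows us to assume that $j<30$.

\begin{lm}\label{lm:basic}
We have $H^2[S_1]\approx0$, $H^1[S_j]\approx H^1$, and $\mathcal R\lesssim H^2[S_j]\subset H^2[M_1]$.
We may assume that $j\ge2$, and then
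\begin{equation}\label{eq:d}
  2d\gtrsim4s-\delta,\qquad 2n\gtrsim8s-\delta .
\end{equation}
\end{lm}
\begin{proof}
Apply~\eqref{eq:filt} with $i=j+1$ and $E=\bbk u$, where $u\in S_1\setminus M_{j+1}$. This gives
$H^2[M_j]\approx0$, and hence $H^2[S_1]\approx0$. By~\eqref{eq:dual}, $H^1[S_j]\approx H^1$. Applying the
maps $\rho_a$, we get the assertion on $\mathcal R$.

By~\eqref{eq:A}, $3s-d\lesssim r$. If $j=1$, then $r\approx0$ and
$\beta=\dim H^1\approx\dim H^1[S_1]=3s-d\lesssim0$, whence $\delta\lesssim0$. Let $j\ge2$. Then
$3s-d\lesssim r\lesssim\delta+d-s$, which is the first inequality. The second follows from $n\ge2s+d$.
\end{proof}

In particular, {\it Theorem~\ref{thm:crit} holds whenever $s\gtrsim2\delta$}. The values $n=15t$, $s=4t$,
$d=7t$, $\delta=2t$, suggested by Proposition~\ref{prop:lower}, give equality in~\eqref{eq:d}.

\begin{lm}\label{lm:depth}
Let $v\in S_2$ be a non-zero isotropic vector, and let $L_A$ be the space of linear forms that kill $v$.
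Then $Rv$ is an isotropic copy of $E_A$, and $r_A\approx s\dim A-q_A$. If $i\in\{1,2\}$ and
$v\notin M_{i+1}$, then $r_A\gtrsim\dim H^2[M_i]$.
\end{lm}
\begin{proof}
The submodule $Rv$ is isotropic because $\m v\subset S_1$ and $S_2\subset M_1=S_1^\perp$. So~\eqref{eq:A}
applies. If $v\notin M_{i+1}$, then $Rv\cap M_{i+1}\subset\m v$. By~\eqref{eq:filt} and
Lemma~\ref{lm:test}(i), almost all functionals vanishing on $\mathcal R_A$ also vanish on $H^2[M_i]$.
\end{proof}

\begin{lm}\label{lm:deep}
We may assume that $S(a)\cap S_2\lesssim M_2$ for every non-zero $a\in\bbk^3$.
\end{lm}
\begin{proof}
If $S(a)\cap S_2$ contains an isotropic vector outside $M_2$, then Lemma~\ref{lm:depth} gives
$s-q_a\gtrsim\delta+d-s$. Thus $d\lesssim2s-\delta$, and~\eqref{eq:d} yields $\delta\lesssim0$.
Otherwise, the image of $S(a)\cap S_2$ in $S_2/(S_2\cap M_2)$ has no non-zero isotropic vectors, so its
dimension is at most $1$.
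\end{proof}

\begin{lm}\label{lm:axis}
Suppose that $j=2$ and $S_1\not\subset L_AS_2$ for a line $A=\bbk a$. Then $q_a\approx s$.
\end{lm}
\begin{proof}
Let $a=(1,0,0)$ and take $u\in S_1\setminus(y,z)S_2$. Let $\Phi$ be the $13\times2$ matrix that sends
$(v,w)$ to the products of $v$ and $w$ with the six quadratic monomials, followed by $yw-zv$. Almost all
$f\in\Hom_R(K,\bbk u)$ satisfy (C3) for $\Phi$ and vanish on $H^2[S_1]$.

Let $\xi\in(S_2)^3$ represent a class in $H^1$, and let $\tilde\xi$ be a lift. The first twelve entries of
$\Phi(\tilde\xi_2,\tilde\xi_3)$ lie in $K\cap\m\tilde S_1$, and the last one represents $\rho_a(\xi)$.
Hence, for $f$ as above, $(0,\dots,0,f(\rho_a\xi))=\Phi(v,w)$ with $v,w\in M$. The zero entries force
$v,w\in S_2$. Therefore $f(\rho_a\xi)\in\bbk u\cap(y,z)S_2=0$. Since $H^1[S_2]\approx H^1$, we conclude
that $r_a\approx0$. Now use~\eqref{eq:A}.
\end{proof}

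\section{A dimension estimate for critical modules}
\label{sect:est}

\noindent
Choose general coordinates $x,y,z$, let $a$ span the $x$-axis, and put $q=q_a$. We complete the proof of
Theorem~\ref{thm:crit} by treating the two alternatives of Lemma~\ref{lm:alt} in turn.

\subsection{The case $s+q\gtrsim2\delta$}
Assume (I). For general $a'\in\bbk^3$, set $U(a')=S(a')\cap S_2\cap M_2$. By Lemma~\ref{lm:deep},
$\dim U(a')/S_1\approx q$. For the three coordinate axes, the spaces $U(a')/S_1$ are linearly independent,
as one sees by applying $x$, $y$, and $z$. Put $P=S_2+M_2=(S_2\cap M_2)^\perp$. Then
$\dim M_1/P=\dim(S_2\cap M_2)/S_1\gtrsim3q$. Hence
\begin{equation}\label{eq:3q}
  d\gtrsim3q,\qquad n\gtrsim2s+d+3q .
\end{equation}

\begin{prop}
If\/ {\rm (I)} holds and $j=2$, then $2n\gtrsim15\delta$.
\end{prop}
\begin{proof}
If $S_1\not\subset\m S_2$, then $q\approx s$ by Lemma~\ref{lm:axis}, and~\eqref{eq:3q} gives
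$n\gtrsim4(s+q)\gtrsim8\delta$. So let $S_1\subset\m S_2$, and consider $W=\m^2F/\m\tilde P$.

We first show that $\dim W\gtrsim6q$. For $w\in F$, let $w_i$ be its homogeneous part of degree $i$,
viewed as a polynomial map $\bbk^3\to\bbk^s$. If $v\in U(a')$, then pairing with $v$ is a functional on
$\m F$ that kills $\m^2F$ and $L_{\bbk a'}F$. It therefore has the form $w\mapsto\lambda_v(w_1(a'))$ with
$\lambda_v\in(\bbk^s)^*$, and $\lambda_v=0$ only for $v\in S_1$. This functional also kills $\tilde P$.
Consequently, $w\mapsto\lambda_v(w_2(a'))$ is a functional on $W$. Six general points $a'$ impose
independent conditions on quadratic forms, so $\dim W\gtrsim6q$.

Next, there is an exact sequence
\[
  0\to H^2[M_1]/H^2[P]\to W\to M_2/\m P\to0 .
\]
Since $S_1\subset\m P$, the last term has dimension at most $n-2s-d$. By Lemma~\ref{lm:basic},
$\mathcal R\lesssim H^2[P]$. Using~\eqref{eq:beta} and~\eqref{eq:A}, we obtain
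\[
  3s-d\lesssim r\lesssim(\delta+d-s)-6q+(n-2s-d),
\]
that is, $n+d\gtrsim6s+6q-\delta$. Adding~\eqref{eq:3q} gives $2n\gtrsim8s+9q-\delta\gtrsim15\delta$.
\end{proof}

\begin{prop}
If\/ {\rm (I)} holds and $j\ge3$, then $2n\gtrsim15\delta$.
\end{prop}
\begin{proof}
The space $Q=\m U(a)$ has dimension $\approx q$, and $Q=\ell U(a)\subset\ell M_2$ whenever $\ell(a)\ne0$.
Since $\dim M_3\ge s\ge q$, Lemma~\ref{lm:growth}(i) gives
\[
  \dim xM_2\gtrsim(3s+2q)/5\ge(s+q)/2 .
\]
The kernel of $x$ on $M_2$ contains the spaces $U(a')$ for the other two axes, so its dimension is
$\gtrsim s+2q$. Therefore
\[
  n=s+d+\dim M_2\gtrsim d+\tfrac52(s+q)\gtrsim d+5\delta .
\]
By Lemma~\ref{lm:pencil}, $3s-d\lesssim r\le2r_a\approx2(s-q)$. Thus $d\gtrsim s+2q$. Combining this
with~\eqref{eq:d}, we get
\[
  3d\gtrsim2(s+2q)+(2s-\delta/2)=4(s+q)-\delta/2\gtrsim15\delta/2 .
\]
Hence $d\gtrsim5\delta/2$ and $n\gtrsim15\delta/2$.
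\end{proof}

\subsection{The case $S(a)\approx S_1$}
Assume (II). Then $(y,z)M=S(a)^\perp\approx M_1$, and hence $(y,z)M_i\approx M_{i+1}$ for $i\le3$.
By~\eqref{eq:split} and~\eqref{eq:beta},
\begin{equation}\label{eq:T}
  \dim T\approx2s,\qquad \dim\ker(x|_T)\approx s+\delta,\qquad \dim xT\approx s-\delta .
\end{equation}
An element of $\ker(x|_T)$ is represented by the entry $\kappa_1$ of a solution of~\eqref{eq:syz}. So the
image of $\ker(x|_T)$ in $T/xT\subset H^2$ lies in $\mathcal R$, and
\begin{equation}\label{eq:r}
  r\gtrsim(s+\delta)-(s-\delta)=2\delta .
\end{equation}

Put $b=2s-d$. Since $\{u\mid yu,zu\in S_1\}=((y,z)M_1)^\perp\approx S_2$, we have
$\dim T[S_1]\approx b$. By~\eqref{eq:dual}, $\dim T[M_1]\approx2s-b$. Moreover, $T[S_1]\lesssim xT$,
because $H^2[S_1]\approx0$. Together with~\eqref{eq:d}, this gives
\begin{equation}\label{eq:b}
  b\lesssim s-\delta\quad(\text{i.e., } d\gtrsim s+\delta),\qquad 2b\lesssim\delta .
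\end{equation}
Put also $d'=\dim M_2/M_3$. The pairs $(v,w)\in(M_2)^2$ with $yv+zw=0$ form a space of dimension
$\approx2\dim M_2-\dim M_3$. It contains the pairs $(zu,-yu)$ with $u\in M_1$, which form a space of
dimension $\approx\dim M_1-s$. Therefore
\begin{equation}\label{eq:d'}
  d'\gtrsim d-s+\dim T[M_2].
\end{equation}

We shall apply Lemma~\ref{lm:depth} to general vectors, using the following observation.

\begin{lm}\label{lm:general}
Let $\Sigma\subset S_2$ be an irreducible subvariety of bounded codimension, $P$ a submodule, and
$v\in\Sigma$ a general point. If $L$ is the space of linear forms $\ell$ with $\ell v\in P$, then
$Lw\subset P$ for almost all $w\in S_2$.
\end{lm}
\begin{proof}
On a dense open subset of $\Sigma$, the rule $v\mapsto L$ is a morphism to a Grassmannian of dimension at
most $2$. Its fibre through $v$ lies in the subspace $\{w\in S_2\mid Lw\subset P\}$.
\end{proof}

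Suppose that $\Sigma$ consists of isotropic vectors and $v\in\Sigma$ is general. Write $Rv\simeq E_A$ and
$e=\dim A$. Lemma~\ref{lm:general} with $P=0$ shows that $q_A\approx d$. Hence, by Lemma~\ref{lm:depth},
\begin{equation}\label{eq:e}
  r_A\lesssim b\ \text{ if } e\le2,\qquad r_A=r\approx s+b\ \text{ if } e=3 .
\end{equation}
The form on $S_2$ has radical $S_2\cap M_2$. We distinguish two cases according to its rank.

\begin{prop}
If\/ {\rm (II)} holds and $\dim S_2/(S_2\cap M_2)\le2$, then $2n\gtrsim15\delta$.
\end{prop}
\begin{proof}
Take $\Sigma=S_2\cap M_2$, an isotropic submodule of dimension $\approx s+d$. We have
$T[S_2]\approx T[\Sigma]\subset T[M_2]=T[S_2]^\perp$. Hence $\dim T[M_2]\gtrsim s$, and $d'\gtrsim d$
by~\eqref{eq:d'}. If $\Sigma\subset M_3$, then~\eqref{eq:b} gives
\[
  n\ge s+d+d'+\dim\Sigma\gtrsim2s+3d\gtrsim5s+3\delta\gtrsim8\delta .
\]
Otherwise, a general $v\in\Sigma$ lies outside $M_3$.

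If $e\le2$, then Lemma~\ref{lm:depth} and~\eqref{eq:e} give
\[
  b\gtrsim r_A\gtrsim\dim H^2[M_2]\ge\dim T[M_2]-\dim xT\gtrsim\delta .
\]
As $2b\lesssim\delta$, we get $\delta\lesssim0$.

If $e=3$, then $s+b\gtrsim2\delta$ by~\eqref{eq:r} and~\eqref{eq:e}. With~\eqref{eq:b}, this gives
$2s\gtrsim3\delta$. Hence $n\ge s+d+\dim\Sigma\approx2s+2d\gtrsim4s+2\delta\gtrsim8\delta$.
\end{proof}

It remains to consider the case in which $\dim S_2/(S_2\cap M_2)\ge3$. Let $\Sigma$ be the set of all
isotropic vectors in $S_2$. It is either $S_2$ or an irreducible quadric, and a general $v\in\Sigma$ lies
outside $M_2$. Fix such a $v$. By Lemma~\ref{lm:depth} and~\eqref{eq:beta}, $r_A\gtrsim s+\delta-b$.
If $e\le2$, then $s+\delta\lesssim2b\lesssim\delta$, so that $\delta\lesssim s\lesssim0$. We may therefore
assume that $e=3$. Now~\eqref{eq:b} and~\eqref{eq:e} give
\begin{equation}\label{eq:half}
  2b\approx\delta,\qquad 2s\gtrsim3\delta .
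\end{equation}
For $i=3,4$, let $L^{(i)}$ be the space of linear forms $\ell$ with $\ell v\in M_i$.

\begin{lm}\label{lm:corner}
Let $i\in\{2,3\}$. If $S_1\lesssim M_i$ and $\dim L^{(i+1)}\le1$, then $s\gtrsim2\delta$.
\end{lm}
\begin{proof}
Let $R_1$ be the space of linear forms, $L=L^{(i+1)}$, and $\bar K=K/(K\cap\m^2F)\subset\m F/\m^2F$.
Consider the triples $\kappa\in K^3$ such that
\begin{equation}\label{eq:near}
  x\kappa_1+y\kappa_2+z\kappa_3\in\m^{i+1}F .
\end{equation}
Let $\Gamma\subset R_1\otimes\bar K$ be the space of the corresponding tensors
$x\otimes\bar\kappa_1+y\otimes\bar\kappa_2+z\otimes\bar\kappa_3$. We claim that $\Gamma\approx0$.

We have $\bar K=H^2/H^2[M_1]$ and $\mathcal R\lesssim H^2[M_1]$. So, by Lemma~\ref{lm:test}(i), almost every
$\lambda\in\bar K^*$ is the reduction of some $f\in\Hom_R(K,Rv)$ with
$f(K\cap\m^{i+1}F)\subset M_{i+1}$, see~\eqref{eq:filt}. Applying $f$ to~\eqref{eq:near}, we find that
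$\lambda(\bar\kappa_1)x+\lambda(\bar\kappa_2)y+\lambda(\bar\kappa_3)z\in L$. Thus the image of $\Gamma$ in
$(R_1/L)\otimes\bar K$ has bounded dimension. On the other hand, $\Gamma$ is killed by the multiplication
map to $\m^2F/\m^3F$, since $i\ge2$. This map is injective on $L\otimes\bar K$, since $\dim L\le1$. Hence
$\Gamma\cap(L\otimes\bar K)=0$, and the claim follows.

Now set $T'=\{t\in T\mid xt\in T[S_1\cap M_i]\}$. As $T[S_1\cap M_i]\approx T[S_1]\lesssim xT$,
Eq.~\eqref{eq:T} shows that $\dim T'\approx s+\delta+b$. If $\kappa_1\in K\cap(y,z)F$ represents an element
of $T'$, then $x\kappa_1\in\m^{i+1}F+(y,z)K$. So $\kappa_1$ extends to a solution of~\eqref{eq:near}. By
the claim, for almost all elements of $T'$ we have $\kappa_1\in\m^2F\cap(y,z)F=(y,z)\m F$. That is,
$T'\lesssim T[M_1]$. Hence $s+\delta+b\lesssim2s-b$, and $s\gtrsim2\delta$ by~\eqref{eq:half}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:crit}]
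Recall that it suffices to have $s\gtrsim2\delta$. By Lemma~\ref{lm:corner} with $i=2$, we may assume that
$L^{(3)}\supset L_{\bbk a_0}$ for some $a_0\ne0$. Then $L_{\bbk a_0}S_2\lesssim M_3$ by
Lemma~\ref{lm:general}.

We claim that $S_1\lesssim M_3$. This is clear if $j\ge3$ or if $S_1\subset L_{\bbk a_0}S_2$. Otherwise,
Lemma~\ref{lm:axis} gives $q_{a_0}\approx s$. This means that $S_1\approx\m(S(a_0)\cap S_2)$, and the claim
follows from Lemma~\ref{lm:deep}.

By Lemma~\ref{lm:corner} with $i=3$, we may now assume that $\dim L^{(4)}\ge2$. Put $S'=S_1\cap M_4$.
By Lemma~\ref{lm:general}, two independent linear forms take almost all of $S_2$ into $S'$. Asking the
same of a third form imposes at most $s-\dim S'$ conditions. So $\{w\in S_2\mid\m w\subset S'\}$ has
codimension $\lesssim s-\dim S'$ in $S_2$. The map $w\mapsto(yw,zw)$ takes this space to $S'\oplus S'$, and
its kernel is $\approx S_1$. Hence $d\lesssim s+\dim S'$, and
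\[
  \dim M_4\ge\dim S'\gtrsim s-b .
\]
Since $(y,z)M_3\approx M_4$ and $S_1\lesssim M_3$, it follows that $\dim M_3\gtrsim s+(s-b)/2$. Finally,
$T[S_1]\subset T[M_2]$, so~\eqref{eq:d'} gives $d'\gtrsim d-s+b=s$. Altogether, by~\eqref{eq:half},
\[
  2n=2(s+d+d'+\dim M_3)\gtrsim11s-3b\gtrsim\tfrac{33}2\delta-\tfrac32\delta=15\delta . \qedhere
\]
\end{proof}

\section{Orbits of commuting pairs and Frobenius kernels}
\label{sect:appl}

\subsection{Commuting pairs}
For a $G$-variety $X$, let $X_{(i)}$ be the union of its $i$-dimensional orbits. The \emph{modality} of $X$
is $\max_i(\dim X_{(i)}-i)$, i.e., the largest number of parameters in a family of orbits. The variety of
commuting pairs in $\g\otimes\bbk[t]/(t^2)$ underlies the first jet scheme of the commuting scheme of $\g$.
For $\mathfrak{gl}_n$, such jet schemes are studied in~\cite{ss}.

\begin{cl}
The modality of the $G$-variety $C_2(\g)$ is $n^2/30+O(n)$. The variety of commuting pairs in
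$\g\otimes\bbk[t]/(t^2)$ has dimension $31n^2/30+O(n)$.
\end{cl}
\begin{proof}
The fibre of $C_3(\g)\to C_2(\g)$ over $(x,y)$ is the centraliser $\mathfrak z(x,y)$. By the Cayley
transform, it has the same dimension as the stabiliser of $(x,y)$ in $G$. Hence the modality equals
$\dim C_3(\g)-\dim G$.

The commuting pairs over $\bbk[t]/(t^2)$ that reduce to $(x,y)$ form the kernel of the map
$(x',y')\mapsto[x,y']+[x',y]$. The image of this map is $\mathfrak z(x,y)^\perp$ with respect to the trace
form. So the kernel has dimension $\dim\g+\dim\mathfrak z(x,y)$, and the second variety has dimension
$\dim\g+\dim C_3(\g)$.
\end{proof}

\subsection{Frobenius kernels}
Let $\operatorname{char}\bbk=p\ge3$, and let $G_{(r)}$ be the $r$-th Frobenius kernel of $SO_n$ or $Sp_n$.
Suslin, Friedlander, and Bendel proved that the spectrum of the even cohomology ring
$H^{\rm ev}(G_{(r)},\bbk)$ is homeomorphic to the variety of commuting $r$-tuples of elements of $\g$ with
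zero $p$-th power, see \cite[\S1]{sfb1} and \cite[Theorem~5.2]{sfb2}. The triples in
Proposition~\ref{prop:lower} have zero cubes. Therefore, the Main Theorem implies the following.

\begin{cl}
For every $p\ge3$, the Krull dimension of $H^{\rm ev}(G_{(3)},\bbk)$ is $8n^2/15+O(n)$.
\end{cl}

Our argument ignores subspaces of bounded dimension throughout. For this reason, it does not determine the
linear term in the Main Theorem, nor the components of maximal dimension.

\begin{qtn}
Is it true that, for large $n$, every component of $C_3(\N)$ of maximal dimension consists of modules with
$\m^3M=0$?
\end{qtn}

\end{document}
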